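\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}

\title[Binomial phases without logarithmic loss]
{A one-page proof of the sharp $L^2$ estimate for binomial phases,
without logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20}

\begin{document}

\begin{abstract}
Cho, Lee and Yang found the sharp $L^2(\R)\to L^2(\R^2)$ decay exponent for
oscillatory integral operators with phase $x^{k-p}t^p+y^{k-q}t^q$. Their
estimate loses a logarithm in two critical cases. We give a one-page proof
that uses only integration by parts, a change of variables and the
Cauchy--Schwarz inequality. It removes both logarithms and gives a constant
independent of $k,p,q$. It also applies to sums of any number of monomials
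in separate output variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p<q<k$ be integers, and put $m=k-p$ and $n=k-q$. Note that
$m\ge2$ and $q\ge2$. For $a\in C_c^\infty(\R^3)$ supported in $[-1,1]^3$, let
\[
T_\lambda f(x,y)=\int_\R e^{i\lambda(x^mt^p+y^nt^q)}\,a(x,y,t)\,f(t)\,dt ,
\]
and write $\|T_\lambda\|$ for its norm from $L^2(\R)$ to $L^2(\R^2)$. Set
\[
\rho_1=\frac1{2m}+\frac1{2n},\qquad
\rho_2=\frac1{2m}+\frac1{2q}\Bigl(1-\frac pm\Bigr),\qquad
\rho_3=\frac1{2p},\qquad
\rho_*=\min\{\rho_1,\rho_2,\rho_3\}.
\]

\subsection*{Known results}
The main theorem of Cho, Lee and Yang \cite[Theorem 1.2]{CLY}, where $p,q$
are called $k_P,k_Q$, states that for large $\lambda$
\begin{equation}\label{eq:CLY}
\|T_\lambda\|\le C_{a,k,p,q}\,\lambda^{-\rho_*}(\log\lambda)^\gamma .
\end{equation}
Here $\gamma=1$ if $k=2p$, or if $\frac pm+\frac qn=1$ and $\rho_*=\rho_1$.
Otherwise $\gamma=0$. They also show that
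$\|T_\lambda\|\ge c\lambda^{-\rho_*}$ when $a(0,0,0)\ne0$
\cite[Theorem 1.5]{CLY}.

Their proof of \eqref{eq:CLY} decomposes all three variables dyadically. Each
piece is bounded in three ways, two of which use an operator estimate of
Phong and Stein \cite{PS94}. The resulting triple sum is then evaluated over
three regions, with further subcases. To my knowledge this is the only
previous proof for the whole family.

The case $(k,p,q)=(3,1,2)$, where $\rho_*=3/8$, is due to Tan and Xu
\cite{TX}, and its sharpness to Lang and Tang \cite{LT25}. When $k\le2p$, one
can also get the bound $C\lambda^{-1/(2p)}$, with no logarithm, by freezing
$y$ and quoting the Phong--Stein theorem \cite{PS97} for the phase $x^mt^p$.
This does not reach $\rho_*$ when $k>2p$.

Several related results do not contain \eqref{eq:CLY}. Those of Tang
\cite{Tang} and Lang and Tang \cite{LT26} on homogeneous phases require the
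coefficient of the lowest power of $t$ to have no repeated factor, which
fails for $x^m$. Xu proved $L^2\to L^{2q+2}$ estimates for binomial phases
\cite{Xu24}, and $L^2$ estimates for phases $P(x,y)t^\ell$ that contain a
single power of $t$ \cite{Xu26}.

\subsection*{What is new}
Put
\[
b_{s,t}(x,y)=a(x,y,t)\,\overline{a(x,y,s)},\qquad
A=\sup_{s,t}\|\partial_x\partial_y b_{s,t}\|_{L^1(\R^2)}<\infty .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all integers $1\le p<q<k$
and all $\lambda\ge1$,
\[
\|T_\lambda\|\le C\sqrt A\;\lambda^{-\rho_*}.
\]
\end{theorem}

The main contribution is the proof, which is all of Section~\ref{sec:proof}.
It quotes no estimate for oscillatory integrals, uses no dyadic decomposition
or interpolation, and treats all $(k,p,q)$ at once.

The statement is also stronger than \eqref{eq:CLY}. The constant does not
depend on $k,p,q$ and involves no $t$-derivative of $a$. There is no
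logarithm, so the upper and lower bounds now agree in every case. For
example, if $(k,p,q)=(20,5,8)$ and $a(0,0,0)\neq0$, then $\|T_\lambda\|$ has
exact order $\lambda^{-3/40}$, while \eqref{eq:CLY} gives
$\lambda^{-3/40}\log\lambda$. Section~\ref{sec:more}, which is not needed for
Theorem~\ref{thm:main}, recalls the lower bound and extends both bounds to
sums of monomials.

\subsection*{Sources of the ideas}
The ingredients are classical. Lemma~\ref{lem:vdc} is the monomial case of
van der Corput's lemma \cite[Chapter VIII]{Stein}. Estimating the kernel of
$T_\lambda^*T_\lambda$ as a scalar oscillatory integral is standard. Xu
\cite{Xu26} does this for $P(x,y)t^\ell$, using Varchenko's theorem. He then
applies the unweighted Schur test, which takes a case analysis and loses a
logarithm in the critical case. We instead majorize the kernel by one that is
homogeneous of degree $-1$, and finish with the substitution $s=rt$ from the
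classical proof of Hilbert's inequality \cite[Chapter IX]{HLP}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:vdc}
Let $j\ge1$ be an integer and let $0\le\theta\le1/j$. For real $u\ne0$ and
$|x|\le1$,
\[
\Bigl|\int_0^x e^{iuz^j}\,dz\Bigr|\le 3|u|^{-\theta}.
\]
\end{lemma}

\begin{proof}
Replacing $z$ by $-z$ if necessary, assume $x\ge0$. Let $\delta=|u|^{-1/j}$.
The range $z\le\delta$ contributes at most $\delta$. If $x>\delta$, we
integrate the rest by parts. Since $z^{1-j}$ is nonincreasing,
\[
\Bigl|\int_\delta^x \frac{z^{1-j}}{iju}\,\bigl(e^{iuz^j}\bigr)'\,dz\Bigr|
\le\frac{x^{1-j}+\delta^{1-j}+(\delta^{1-j}-x^{1-j})}{j|u|}
=\frac{2\delta}{j}.
\]
So the integral has modulus at most
$\min\{1,3|u|^{-1/j}\}\le3|u|^{-\theta}$.
\end{proof}

\noindent\textbf{Step 1: the exponents.} Let
\[
\alpha=\min\Bigl\{\frac1m,\frac1p\Bigr\},\qquad
\beta=\min\Bigl\{\frac1n,\frac{1-p\alpha}q\Bigr\},\qquad
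\sigma=\alpha+\beta .
\]
Then $0\le\alpha\le1/m$, $0\le\beta\le1/n$ and $p\alpha+q\beta\le1$. The
number $\sigma$ equals $2\rho_1$ or $2\rho_2$ if $\alpha=1/m$, and $2\rho_3$
if $\alpha=1/p$. Since $m,q\ge2$, we also have
$2\sigma\le\alpha+(p\alpha+q\beta)\le\frac32$. Thus
\begin{equation}\label{eq:sigma}
2\rho_*\le\sigma\le\tfrac34 .
\end{equation}

\medskip
\noindent\textbf{Step 2: the kernel.} By Fubini's theorem,
\[
\|T_\lambda f\|_2^2=\iint_{[-1,1]^2}K(s,t)\,f(t)\overline{f(s)}\,ds\,dt,
\qquad
K(s,t)=\iint e^{iux^m}e^{ivy^n}\,b_{s,t}(x,y)\,dx\,dy,
\]
where $u=\lambda(t^p-s^p)$ and $v=\lambda(t^q-s^q)$. Integrate by parts once
in $x$ and once in $y$, and apply Lemma~\ref{lem:vdc}. For $|s|\ne|t|$ this
gives
\[
|K(s,t)|=\Bigl|\iint\Bigl(\int_0^xe^{iuz^m}dz\Bigr)
\Bigl(\int_0^ye^{ivz^n}dz\Bigr)\,\partial_x\partial_yb_{s,t}\,dx\,dy\Bigr|
\le 9A\,|u|^{-\alpha}|v|^{-\beta}.
\]
Take $s=rt$ with $|r|<1$ and $0<|t|\le1$. Then $|u|\ge\lambda|t|^p(1-|r|)$
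and $|v|\ge\lambda|t|^q(1-|r|)$. Since $|t|^{1-p\alpha-q\beta}\le1$, we get
\begin{equation}\label{eq:kernel}
|t|\,|K(rt,t)|\le 9A\,\lambda^{-\sigma}(1-|r|)^{-\sigma}.
\end{equation}

\medskip
\noindent\textbf{Step 3: Cauchy--Schwarz.} Because $|K(s,t)|=|K(t,s)|$, we
may restrict to $|s|<|t|$ at the cost of a factor $2$. Substitute $s=rt$.
Then use \eqref{eq:kernel} and the Cauchy--Schwarz bound
$\int|f(t)f(rt)|\,dt\le|r|^{-1/2}\|f\|_2^2$:
\begin{equation}\label{eq:final}
\begin{split}
\|T_\lambda f\|_2^2
&\le2\int_{-1}^1\int_{-1}^1|t|\,|K(rt,t)|\,|f(t)f(rt)|\,dt\,dr\\
&\le36A\,\lambda^{-\sigma}\,\|f\|_2^2\int_0^1r^{-1/2}(1-r)^{-\sigma}\,dr .
\end{split}
\end{equation}
By \eqref{eq:sigma}, the theorem holds with
$C^2=36\int_0^1r^{-1/2}(1-r)^{-3/4}\,dr<\infty$. \qed

\section{Sharpness and an extension}\label{sec:more}

For completeness we include the lower bound. The test functions are those of
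\cite[Section 4]{CLY}.

\begin{proposition}\label{prop:lower}
If $a(0,0,0)\ne0$, there is $c>0$, depending only on $a$, such that
$\|T_\lambda\|\ge c\lambda^{-\rho_*}$ for all $\lambda\ge1$.
\end{proposition}

\begin{proof}
Normalize $a(0,0,0)=1$. Choose $\varepsilon\in(0,1]$ so that
$\operatorname{Re}\bigl(e^{i\phi}a(x,y,t)\bigr)\ge\frac12$ whenever
$|x|,|y|,|t|\le\varepsilon$ and $-2\varepsilon\le\phi\le2\varepsilon$.
Suppose that $X,Y,\tau\in(0,1]$ satisfy
\[
\lambda X^m\tau^p\le1,\qquad \lambda Y^n\tau^q\le1 ,
\]
and let $f=\mathbf 1_{[0,\varepsilon\tau]}$. Then
$\operatorname{Re}T_\lambda f\ge\varepsilon\tau/2$ on
$[0,\varepsilon X]\times[0,\varepsilon Y]$. Hence
$\|T_\lambda\|^2\ge\varepsilon^3XY\tau/4$. The three admissible choices
\[
(X,Y,\tau)=(\lambda^{-1/m},\lambda^{-1/n},1),\qquad
(\lambda^{-(1-p/q)/m},1,\lambda^{-1/q}),\qquad
(1,1,\lambda^{-1/p})
\]
give $XY\tau=\lambda^{-2\rho_1}$, $\lambda^{-2\rho_2}$ and
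$\lambda^{-2\rho_3}$ respectively.
\end{proof}

Neither argument depends on the phase being homogeneous or having two terms.
Let $m_j,p_j$ be positive integers for $1\le j\le d$, and let
\[
\Phi(x,t)=\sum_{j=1}^d\pm\,x_j^{m_j}t^{p_j},\qquad
S_\lambda f(x)=\int_\R e^{i\lambda\Phi(x,t)}a(x,t)f(t)\,dt .
\]
The signs are arbitrary, and $a\in C_c^\infty(\R^{d+1})$ is supported in
$[-1,1]^{d+1}$. Now define
\begin{equation}\label{eq:LP}
\sigma=\max\Bigl\{\sum_j\alpha_j:\ 0\le\alpha_j\le\frac1{m_j},\quad
\sum_jp_j\alpha_j\le1\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:general}
Suppose that $\sum_{j:\,p_j=1}1/m_j<1$. Then
$\|S_\lambda\|_{L^2(\R)\to L^2(\R^d)}\le C_{a,\Phi}\,\lambda^{-\sigma/2}$ for
all $\lambda\ge1$. If $a(0,0)\ne0$, the reverse inequality holds with another
positive constant.
\end{theorem}

\begin{proof}
Let $(\alpha_j)$ attain the maximum in \eqref{eq:LP}. Then
$\sigma\le\sum p_j\alpha_j\le1$. If $\sigma=1$, then $\alpha_j=0$ whenever
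$p_j>1$, so $\sum_{j:\,p_j=1}1/m_j\ge1$, contrary to the hypothesis. Thus
$\sigma<1$.

Repeat Step 2, integrating by parts once in each $x_j$. This gives
\eqref{eq:kernel} with $9A$ replaced by
\[
3^d\sup_{s,t}\bigl\|\partial_{x_1}\cdots\partial_{x_d}
\bigl(a(\cdot,t)\overline{a(\cdot,s)}\bigr)\bigr\|_{L^1(\R^d)} .
\]
Step 3 then gives the upper bound, since the last integral in
\eqref{eq:final} is finite for $\sigma<1$.

For the lower bound, linear programming duality applied to \eqref{eq:LP}
gives numbers $\xi_1,\dots,\xi_d,\eta\ge0$ such that
\[
m_j\xi_j+p_j\eta\ge1\quad(1\le j\le d),\qquad \eta+\sum_j\xi_j=\sigma .
\]
Put $X_j=\lambda^{-\xi_j}$ and $\tau=\lambda^{-\eta}$, so that
$\lambda X_j^{m_j}\tau^{p_j}\le1$ for every $j$. Normalize $a(0,0)=1$ and
argue as in Proposition~\ref{prop:lower}, now allowing
$|\phi|\le d\varepsilon$. This gives
\[
\|S_\lambda\|^2\ge\tfrac14\varepsilon^{d+1}X_1\cdots X_d\,\tau
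=\tfrac14\varepsilon^{d+1}\lambda^{-\sigma}. \qedhere
\]
\end{proof}

The hypothesis of Theorem~\ref{thm:general} cannot simply be dropped. The
phase $(x_1^2-x_2^2)t$ has $\sigma=1$, and a linear change of variables turns
it into $xyt$. For that phase the sharp bound is
$\lambda^{-1/2}(\log\lambda)^{1/2}$; see \cite[Remark 1.2]{Xu26}, where the
example showing sharpness is credited to Tang \cite{Tang}.

\begin{thebibliography}{99}

\bibitem{CLY}
C.~Cho, J.~B. Lee and C.~W. Yang,
\emph{Sharp $L^2$ estimates for $(2+1)$-dimensional oscillatory integral
operators with homogeneous binomial phases}, arXiv:2608.08683 (2026).

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{LT25}
J.~Lang and W.~Tang,
\emph{Sharp $L^2$ decay rate for $(1+2)$-dimensional oscillatory integral
operators with cubic polynomial phases}, arXiv:2512.20035 (2025).

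\bibitem{LT26}
J.~Lang and W.~Tang,
\emph{Decay rates for $(2+1)$-dimensional oscillatory integral operators with
homogeneous polynomial phases}, arXiv:2608.06178 (2026).

\bibitem{PS94}
D.~H. Phong and E.~M. Stein,
\emph{Models of degenerate Fourier integral operators and Radon transforms},
Ann. of Math. \textbf{140} (1994), 703--722.

\bibitem{PS97}
D.~H. Phong and E.~M. Stein,
\emph{The Newton polyhedron and oscillatory integral operators},
Acta Math. \textbf{179} (1997), 105--152.

\bibitem{Stein}
E.~M. Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{TX}
Y.~Tan and S.~Xu,
\emph{Some new decay estimates for $(2+1)$-dimensional degenerate oscillatory
integral operators}, Arch. Math. \textbf{122} (2024), 437--447.

\bibitem{Tang}
W.~Tang,
\emph{Decay rates of oscillatory integral operators in ``$1+2$'' dimensions},
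Forum Math. \textbf{18} (2006), 427--444.

\bibitem{Xu24}
S.~Xu,
\emph{Some sharp $L^2\to L^p$ decay estimates for $(2+1)$-dimensional
degenerate oscillatory integral operators}, arXiv:2411.15009 (2024).

\bibitem{Xu26}
S.~Xu,
\emph{Sharp decay estimates for $(2+1)$-dimensional oscillatory integral
operators via Newton height}, arXiv:2607.16185 (2026).

\end{thebibliography}

\end{document}
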